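\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\def\flow{\varphi}
\def\eps{\varepsilon}
\def\R{\mathbb{R}}
\def\E{\mathbf{E}}
\def\Prob{\mathbf{P}}
\def\cP{\mathcal{P}}
\def\cW{\mathcal{W}}
\def\one{\mathbf{1}}
\DeclareMathOperator{\tr}{tr}
\begin{document}

\noindent
\textbf{\Large Generalized Flows in a Single Realization\\ of a Turbulent Velocity Field}

\vskip8pt

\noindent
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
{\bf ABSTRACT~~~ Trajectories of a rough velocity field can be regularized by a molecular diffusivity $\kappa$ or by a spatial cut-off $\eps$. For the compressible Kraichnan model, the limits $\kappa\to0$ and $\eps\to0$ are known to exist in senses that involve an average over the velocity ensemble. We determine what happens in one realization of the field, for every dimension, roughness exponent and degree of compressibility. The $\kappa$-limit exists almost surely, on path space and without extraction of subsequences. Below the threshold of strong compressibility, the $\eps$-limit of a trajectory almost surely does not exist. Instead the trajectory becomes equidistributed as $\eps$ varies, and its distribution is exactly the generalized flow selected by diffusion. The joint distribution in $\eps$ of any number of trajectories also converges almost surely. In the limit they are deterministic in the strongly compressible regime, independent in the weakly compressible regime, and independent until they meet and merge in the intermediate regime. Off the threshold, a relative uncertainty in $\eps$ that vanishes like a power of $\eps$ is enough. The main tool is a quantitative stability theorem for the many-particle motion.}

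\vskip3pt
\noindent
\hrulefill

\section*{Introduction}

Particles carried by a rough velocity field can remain random after the molecular noise has been removed \cite{bgk}. The standard example is Kraichnan's white-in-time model \cite{kra}. For its compressible version, E and Vanden Eijnden \cite{eve,eve2} compared regularization by diffusion with regularization by smoothing, and found three regimes. Their limits are taken in mean square or in law over the ensemble of velocity fields.

Intrinsic stochasticity is, however, meant to be a property of an individual field, and for an individual field such limits can fail. There are deterministic rough fields for which vanishing diffusivity selects no limit \cite{ccs,av,ggs}. One response is to draw the regularization at random and ask for convergence in distribution. This has been done for ODEs with an isolated singularity \cite{dmr}, and sampling of the diffusivity is discussed for the Armstrong--Vicol field in \cite{rsv,weak}. In this paper we settle both questions, selection and convergence in distribution, for almost every realization of the Kraichnan field.

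\section*{Generalized Flows}

Let $u$ be a random velocity field on $\R^d$, with realizations labelled by $\omega\in\Omega$. Let $\psi$ be a radial Schwartz probability density, $\psi_\eps=\eps^{-d}\psi(\cdot/\eps)$, $u^\eps=u\star\psi_\eps$ and $u^0=u$. An \emph{$(\eps,\kappa)$-particle} is a solution of
\begin{equation}\label{sde}
dX_t=u^\eps(X_t,t)\,dt+\sqrt{2\kappa}\,d\beta_t,\qquad X_0=x,
\end{equation}
where $\beta$ is a Brownian motion independent of $u$. Different particles have independent $\beta$'s. We work on $\cW=C([0,1],\R^d)$; the length of the time interval plays no role.

Write $g_\omega^{\eps,\kappa}(x)$ for the law of $X$ given $u$, and put
\[
g^\kappa_\omega=g_\omega^{0,\kappa},\qquad g_\omega=g_\omega^{0,0}.
\]
For $\eps=0$ we use weak solutions of (\ref{sde}). Lemma~\ref{ident} shows that, in the model below, the choice of weak solution does not matter. The measure $g_\omega$ is the generalized flow.

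For $\eps>0$ and $\kappa=0$, the particle is a function $\flow^{\omega,\eps}(x)\in\cW$ of the velocity alone \cite{kun}. We take it jointly measurable in $(\omega,\eps,x)$. For an interval $I\subset(0,1)$ and points $x_1,\dots,x_n$, define
\begin{equation}\label{mu}
\mu^\omega_I=\frac1{|I|}\int_I
\delta_{(\flow^{\omega,\eps}(x_1),\dots,\flow^{\omega,\eps}(x_n))}\,d\eps .
\end{equation}
This probability measure on $\cW^n$ describes an observer who knows the field exactly but knows only that the cut-off lies in $I$. There is no molecular noise, and all $n$ particles share the same $\eps$. We ask three questions about a fixed $\omega$.
\begin{itemize}
\item[(Q1)] Does $g_\omega^\kappa$ converge as $\kappa\to0$ through all real values?
\item[(Q2)] Does $\mu_I^\omega$ converge as $I$ shrinks to $0$, and to what?
\item[(Q3)] What follows for individual trajectories and for the passive scalar?
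\end{itemize}

\section*{Kraichnan Model}

Let $d\ge1$, $\xi\in(0,2)$ and $\cP\in[0,1]$. The field $u$ is centered and Gaussian, with covariance $C(x-y)\delta(t-s)$, where
\[
C(z)=\int\cos(k\cdot z)\,\Phi(|k|)\,\Pi(k)\,dk,\qquad
\Pi=\cP\,\hat k\otimes\hat k+\frac{1-\cP}{d-1}(\mathrm{Id}-\hat k\otimes\hat k).
\]
Here $\hat k=k/|k|$, and for $d=1$ we set $\cP=\Pi=1$. The spectrum $\Phi$ is positive and continuous on $[0,\infty)$, and $\Phi(k)=\Phi_0k^{-d-\xi}(1+O(k^{-2}))$ at infinity, with $\Phi_0>0$. The usual choice is $\Phi_0(\ell_0^{-2}+k^2)^{-(d+\xi)/2}$. We read (\ref{sde}) in the It\^o sense. For $\eps>0$ this agrees with the Stratonovich sense because the covariance is even. Put
\begin{equation}\label{zeta}
\zeta=2-\frac{d+\xi}{1+\xi\cP}\le1 .
\end{equation}
The three regimes of \cite{eve} are the following.

1. Strongly compressible: $\cP\ge d/\xi^2$, that is, $\zeta\ge2-\xi$.

2. Weakly compressible: $\cP\le(d+\xi-2)/(2\xi)$, that is, $\zeta\le0$.

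3. Intermediate: $0<\zeta<2-\xi$.

The threshold $d/\xi^2$ is due to Gaw\c edzki and Vergassola \cite{gv}. According to Theorem~1 of \cite{eve}, the $\kappa$-limit exists in mean square at fixed times. The $\eps$-limit exists in mean square in the first regime, in mean square after a spatial average in the second, and in law in the third, where it coalesces.

Le Jan and Raimond constructed the generalized flow by Wiener chaos and classified its behavior \cite{lr1}. In the intermediate regime they also constructed a coalescing flow that is not a function of $u$, and showed that averaging it given $u$ returns the generalized flow \cite{lr2}. Joint limits of the two-particle motion are studied in \cite{eve2,gh}. Recent work proves anomalous dissipation, regularization and Richardson's law \cite{row,dgp}. To our knowledge, the convergence results in this literature hold in mean, in probability or in law. They give almost sure convergence at best along subsequences, and do not address Q2.

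Below, measures converge weakly, $gF$ means $\int F\,dg$, and $\|F\|=\sup|F|+\mathrm{Lip}\,F$. The following theorem answers Q1 and Q2.

\begin{theorem}\label{main}
Let $x_1,\dots,x_n$ be distinct, and put $g^{\otimes n}_\omega=g_\omega(x_1)\otimes\dots\otimes g_\omega(x_n)$. There is $\nu\ge0$, positive unless $\cP=d/\xi^2$, such that (a)--(d) hold for almost every $\omega$. The notation $I\to0$ means that
\[
\sup I\to0\qquad\text{with}\qquad |I|\ge(\sup I)^{1+\nu}.
\]
This always includes $I=(0,h)$, $h\to0$.

(a) In every regime, $g_\omega^\kappa(x_p)$ has a version continuous in $\kappa\in(0,1]$, and $g_\omega^\kappa(x_p)\to g_\omega(x_p)$ as $\kappa\to0$.

(b) In the strongly compressible regime, $g_\omega(x_p)$ is a point mass, and $\mu_I^\omega\to g_\omega^{\otimes n}$ as $I\to0$.

(c) In the weakly compressible regime, $g_\omega(x_p)$ has no atoms, and $\mu_I^\omega\to g_\omega^{\otimes n}$ as $I\to0$.

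(d) In the intermediate regime, $g_\omega(x_p)$ has no atoms, and $\mu_I^\omega\to\Gamma_*\,g_\omega^{\otimes n}$ as $I\to0$. Here $\Gamma:\cW^n\to\cW^n$ is the merging map: $(\Gamma y)^1=y^1$, and $(\Gamma y)^p$ follows $y^p$ until it first meets some $(\Gamma y)^q$ with $q<p$, and follows that path afterwards.

Moreover, if $\cP\ne d/\xi^2$ and $n=1$, there are $K,\gamma>0$ such that
\begin{equation}\label{rates}
\E|g^\kappa F-gF|^2\le K\kappa^\gamma\|F\|^2,\qquad
\E|\mu_{(0,h)}F-gF|^2\le Kh^\gamma\|F\|^2 .
\end{equation}
\end{theorem}

For one particle, then, the two regularizations give the same generalized flow in all three regimes, realization by realization. The difference found in \cite{eve} for the intermediate regime consists entirely of the deterministic map $\Gamma$. In (c), the single number $\eps$ generates any number of independent trajectories. In (d), it supplies the randomness that, by \cite{lr2}, the velocity does not contain. Part (b) allows an exceptional set of $\eps$ of density zero; we do not claim that this set is empty. We have not optimized $\nu$ and $\gamma$.

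The next five sections prove Theorem~\ref{main}, and the last one answers Q3. Constants in $\lesssim$ and $O(\cdot)$, and those called $K$, may depend on the model, on $\psi$, and on the number and initial positions of the particles. They do not depend on $\eps$, $\kappa$ or the scale $h$, which is always small. The exponent $\gamma\in(0,1]$ may decrease from line to line and never depends on a test function.

\section*{Diffusion as a Random Translation}

Write $u(x,t)dt=\sigma(x)dW_t$. Here $W$ is a cylindrical Brownian motion on the reproducing kernel space $H$ of $C$, and $\sigma(x)$ is evaluation at $x$. The elements of $H$ are bounded H\"older vector fields. Since $\sigma$ is bounded and continuous, (\ref{sde}) has weak solutions. The next lemma is a form of the Wiener uniqueness of \cite{lr1,lro}.

\begin{lemma}\label{ident}
The conditional law $g^{\eps,\kappa}$ does not depend on the weak solution. For bounded continuous $F$, the map $(\eps,\kappa)\mapsto g^{\eps,\kappa}F$ is weakly continuous from $[0,1]^2$ to $L^2(\Omega)$.
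\end{lemma}

\noindent\emph{Proof.} For a step function $v:[0,1]\to H$, let $\mathcal E_v=\exp(\int\langle v,dW\rangle-\frac12\int|v|_H^2dt)$. These variables span a dense subspace of $L^2(\Omega)$. By Girsanov's theorem, under $\mathcal E_v\,d\Prob$ the particle solves
\[
dX=(v_t\star\psi_\eps)(X)\,dt+(C_\eps+2\kappa)^{1/2}dB .
\]
Here $B$ is a Brownian motion, and $C_\eps\mathrm{Id}$ is the one-point covariance of $u^\eps$. This equation has bounded continuous drift and nondegenerate additive noise. Its law is therefore unique and continuous in $(\eps,\kappa)$, and so is $\E[\mathcal E_vF(X)]$. \hfill$\square$

\medskip
We use Stein's maximal theorem \cite[Ch.~III]{ste}. Let $T_\kappa$ be a strongly continuous semigroup of self-adjoint, positivity preserving operators on $L^2(\Omega)$, contractive on every $L^p$, with $T_\kappa1=1$. Then, for $G\in L^2$, the family $T_\kappa G$ has a version continuous in $\kappa>0$, its supremum in absolute value lies in $L^2$, and $T_\kappa G\to G$ almost surely as $\kappa\to0$.

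\medskip
\noindent\emph{Proof of (a).} For $b\in\cW$ let $u^b(x,t)=u(x+b_t,t)$. Since $u$ is homogeneous and white in time, $u^b$ has the law of $u$. More precisely, $u\mapsto u^b$ is induced by an orthogonal map of $L^2([0,1];H)$ that is strongly continuous in $b$. Thus $U_bG(u)=G(u^b)$ is a strongly continuous unitary representation of $(\cW,+)$. Put
\[
T_\kappa=\E_\beta\,U_{\sqrt{2\kappa}\beta}.
\]
This is a semigroup because variances add, and it is self-adjoint because $-\beta$ has the law of $\beta$. The other hypotheses of Stein's theorem are immediate.

Let $(\tilde X,\tilde u)$ be a weak solution with $\eps=\kappa=0$, and let $b=\sqrt{2\kappa}\beta$ be independent of it. Then $u=\tilde u^{-b}$ has the law of $\tilde u$ and is independent of $\beta$. The process $\tilde X+b$ is a $(0,\kappa)$-particle for $u$. Conditioning first on $(u,\beta)$ and using Lemma~\ref{ident}, we get
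\begin{equation}\label{shift}
g^\kappa F=\E_\beta\,U_b\bigl[g\,F(\cdot+b)\bigr].
\end{equation}

We first construct the continuous version. If $F$ is the $\frac13$-H\"older norm, (\ref{shift}) gives $g^\kappa F\le T_\kappa gF+K$. Hence the measures $g_\omega^\kappa$ with rational $\kappa\le1$ are almost surely tight. Next let $F(y)=\exp(i\int k\cdot dy)$, with $k$ a step function. Then $g^\kappa F$ is the image of $gF$ under $\E_\beta[e^{i\int k\cdot db}U_b]$, which is again a semigroup of self-adjoint contractions. So $g^\kappa F$ is analytic in $\kappa>0$ with values in $L^2$, and has a continuous version. Countably many such $F$ determine a measure on paths starting at $x$. Together with tightness, this extends $g^\kappa_\omega$ continuously to $(0,1]$.

For bounded Lipschitz $F$, (\ref{shift}) gives $|g^\kappa F-T_\kappa gF|\lesssim\sqrt\kappa\,\|F\|$. Stein's theorem then yields $g^\kappa F\to gF$ almost surely. A countable family of such $F$ determines weak convergence. \hfill$\square$

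\section*{Separation of Two Particles}

Let $c=C(0)-C$ and $r=|z|$. For a matrix $a$, write $a_L=z\cdot az/r^2$. Our assumptions give
\begin{equation}\label{tail}
\int|k|^2\,\bigl|\Phi(|k|)-\Phi_0|k|^{-d-\xi}\bigr|\,dk<\infty .
\end{equation}
Also $\tr\Pi=1$, and averages over the unit sphere satisfy
\begin{equation}\label{sphere}
\langle|\hat k_1|^s\,\Pi_{11}\rangle=\frac{1+s\cP}{d+s}\,\langle|\hat k_1|^s\rangle,\qquad s>0 .
\end{equation}
Taking $s=\xi$, we obtain, for some $D>0$ and all $r$,
\begin{equation}\label{asym}
c_L=Dr^\xi+O(r^2),\qquad \tr c=(2-\zeta)Dr^\xi+O(r^2).
\end{equation}
On radial functions, $M=c:\nabla^2$ therefore takes the form
\begin{equation}\label{radial}
Mw=c_L\,s'\,(w'/s')',\qquad s'(r)=r^{\zeta-1}(1+O(r^{2-\xi}))\quad(r\to0),
\end{equation}
where $s$ is the scale function.

Call a continuous martingale $Y=(Y^1,\dots,Y^N)$ with deterministic initial value an \emph{$h$-system} if
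\[
d\langle Y^p,Y^q\rangle/dt=C(Y^p-Y^q)+O(h^\xi)\qquad\text{for all }p,q .
\]
Since $|1-\hat\psi(k)|\lesssim\min(1,|k|^2)$, particles with $0<\eps\le h$ and $\kappa\le h^\xi$ in a common field form an $h$-system. The parameters may differ between particles, be drawn independently at time $0$, or be changed at stopping times.

The difference $Z$ of two members of an $h$-system has $d\langle Z\rangle=2a\,dt$, with $a\ge0$ and $a=c(Z)+O(h^\xi)$. If one of the two has $\kappa\gtrsim h^\xi$, then $\tr a\gtrsim h^\xi$. A mismatch of cut-offs has a similar effect.

\begin{lemma}\label{mismatch}
For two particles with cut-offs $\eps,\eps'\le h$, we have $\tr a\gtrsim h^{\xi-2}|\eps-\eps'|^2$.
\end{lemma}

\noindent\emph{Proof.} We have
\[
2\tr a\ge\int|\hat\psi(\eps k)e^{ik\cdot Z}-\hat\psi(\eps'k)|^2\Phi\,dk
\ge\int\bigl(|\hat\psi(\eps k)|-|\hat\psi(\eps'k)|\bigr)^2\Phi\,dk .
\]
By (\ref{tail}), replacing $\Phi$ by $\Phi_0|k|^{-d-\xi}$ costs $O(|\eps-\eps'|^2)$. In $L^2(|k|^{-d-\xi}dk)$, the norm of $1-|\hat\psi(\eps k)|$ is a positive constant times $\eps^{\xi/2}$. By the triangle inequality, the new integral is $\gtrsim(\eps^{\xi/2}-\eps'^{\,\xi/2})^2\gtrsim h^{\xi-2}|\eps-\eps'|^2$. This dominates the error. \hfill$\square$

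\begin{lemma}\label{pairs}
Let $Z$ be the difference of two members of an $h$-system.

(i) If $\zeta<2-\xi$, there is $K$ such that, for $0<\rho<1$,
\[
\E\int_0^1\one\{Kh<|Z|\le\rho\}\,dt\lesssim\rho^\gamma,\qquad
\E\int_0^1\one\{|Z|\le Kh\}\tr a\,dt\lesssim h^{\xi+\gamma}.
\]

(ii) If $\zeta>2-\xi$ and $Z_0=0$, then $\E\min(1,\sup_{t\le1}|Z_t|)\lesssim h^\gamma$.

(iii) If $\zeta=2-\xi$ and $Z_0=0$, then, with $L=\log(1/h)$, for all $t$ and $\rho>0$,
\[
\E|Z_t|^\zeta+\rho^\zeta\,\Prob\bigl(\sup_{[0,t]}|Z|\ge\rho\bigr)\lesssim e^{Kt}/L .
\]
\end{lemma}

\noindent\emph{Proof.} Let $V_\ell=(\ell^2+r^2)^{\alpha/2}$ with $0<\alpha<2$. The drift of $V_\ell(Z)$ is
\begin{equation}\label{drift}
a:\nabla^2V_\ell=\alpha(\ell^2+r^2)^{\frac\alpha2-1}
\Bigl[\tr a-(2-\alpha)a_L+\frac{(2-\alpha)\,a_L\,\ell^2}{\ell^2+r^2}\Bigr].
\end{equation}
By (\ref{asym}),
\[
\tr a-(2-\alpha)a_L=(\alpha-\zeta)Dr^\xi+O(h^\xi+r^2).
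\]
For $r\le\ell$ the bracket in (\ref{drift}) is at least $\frac\alpha2\tr a$, because $a_L\le\tr a$. Below, $K$ is large and $r_*$ is a small constant.

(i) Take $\max(\zeta,0)<\alpha<2-\xi$, $\gamma=2-\xi-\alpha$ and $\ell=Kh$. The drift is $\gtrsim h^{-\xi-\gamma}\tr a$ for $r\le\ell$, and $\gtrsim r^{-\gamma}$ for $\ell<r\le r_*$. It is bounded for $r>r_*$. Both claims follow from $\E V_\ell(Z_1)\lesssim1$.

(ii) Take $2-\xi<\alpha<\zeta$, $\gamma=\alpha+\xi-2$ and $\ell=h$. The drift is $O(h^\gamma)$ for $r\le Kh$, negative for $Kh<r\le r_*$, and $O(V_\ell)$ beyond. So $e^{-K't}(V_\ell(Z_t)+h^\gamma)$ is a supermartingale for some $K'$. Hence $\Prob(\sup|Z|\ge\rho)\lesssim h^\gamma\rho^{-\alpha}$, which we integrate over $\rho\in(0,1)$ using $\alpha<1$.

(iii) Take $\alpha=\zeta$. The drift is
\[
\lesssim(h/\ell)^\xi+\min\{(r/\ell)^\xi,(\ell/r)^2\}+V_\ell .
\]
Following the idea of Yamada and Watanabe \cite{yw}, let $\bar V$ be the average of $V_\ell$ over $[h,\sqrt h]$ with respect to $d\ell/\ell$. Its drift is $\lesssim1/L+\bar V$. So $e^{-Kt}(\bar V(Z_t)+1/L)$ is a supermartingale with initial value $O(1/L)$, and $\bar V\ge r^\zeta$. \hfill$\square$

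\medskip
The next lemma concerns particles with the same cut-off. It rests on the observation of \cite{gh} that $\zeta>0$ makes the smoothed flow contract small distances.

\begin{lemma}\label{stick}
Let $\zeta>0$. There are $\alpha,r_*>0$ with the following property, for small $\eps$ and $\rho<\rho'\le r_*$. The probability that two trajectories of $u^\eps$ come within distance $\rho$ and later reach distance $\rho'$ is $\lesssim(\rho/\rho')^\alpha$.
\end{lemma}

\noindent\emph{Proof.} Let $c^\eps$ be the analogue of $c$ for $u^\eps$, and $p_\eps=\tr c^\eps/c_L^\eps-1$. The distance is a diffusion with scale density $s_\eps'=\exp(-\int p_\eps\,dr/r)$. On $[K\eps,r_*]$, the function $p_\eps$ is close to $1-\zeta$ by (\ref{asym}). By (\ref{tail}), uniformly in $z\ne0$,
\[
\frac{c^\eps(\eps z)}{\eps^\xi|z|^2}\longrightarrow
\Phi_0\int\frac{1-\cos k\cdot z}{|z|^2}\,\hat\psi(k)^2\,|k|^{-d-\xi}\,\Pi(k)\,dk .
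\]
The limit is bounded, and its longitudinal entry is bounded below for $|z|\le K$. As $z\to0$, the ratio of its trace to that entry tends to $(d+2)/(1+2\cP)$, by (\ref{sphere}) with $s=2$. This ratio is less than $2$, since $\cP>d/4$. Indeed $\cP=1$ if $d=1$, while for $d\ge2$ the condition $\zeta>0$ gives $\cP>\frac12+\frac{d-2}{2\xi}\ge\frac d4$.

So, for $K$ large and some $\alpha>0$, we have $p_\eps\le1-\alpha$ on $(0,r_*]\setminus[\eps/K,K\eps]$, and $p_\eps\lesssim1$ on $[\eps/K,K\eps]$. Hence $s_\eps'(\lambda r)\lesssim\lambda^{\alpha-1}s_\eps'(r)$ for $\lambda\le1$ and $r\le r_*$. We may then normalize $s_\eps(0)=0$, and obtain $s_\eps(\lambda r)\lesssim\lambda^\alpha s_\eps(r)$. Optional stopping finishes the proof. \hfill$\square$

\section*{Stability of the Many-Particle Motion}

The limiting $N$-particle generator degenerates where two particles coincide, and its martingale problem can have several solutions. We show that an approximate solution is nevertheless determined, up to a power of $h$, once it spends little time near that set. Put
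\[
\Delta_\rho=\{x\in\R^{Nd}:\min_{p\ne q}|x_p-x_q|\le\rho\}.
\]
We call $(h,h^\xi)$-particles \emph{reference particles}.

\begin{theorem}\label{stab}
Let $Y$ be an $h$-system such that
\begin{equation}\label{occ}
\E\int_0^1\one\{Y_t\in\Delta_\rho\}\,dt\lesssim\rho^\gamma+h^\gamma,\qquad0<\rho<1 .
\end{equation}
Let $X$ consist of $N$ reference particles with $X_0=Y_0$. Then
\[
|\E F(Y)-\E F(X)|\lesssim h^{\gamma'}\|F\|
\]
for all $F$ on $\cW^N$, where $\gamma'>0$ depends only on $\gamma,\xi,N,d$.
\end{theorem}

Let $P_t$ be the semigroup of $X$ and $\frac12A(x):\nabla^2$ its generator. For fixed $h$, the matrix $A$ is uniformly elliptic with bounded derivatives of all orders. The proof needs two bounds that are uniform in $h$. The first expresses the fact that the mean dissipation rate of a scalar stays bounded.

\begin{lemma}\label{deriv}
Let $e_k(x)=e^{ik\cdot x}$ on $\R^{Nd}$. Then $h^\xi|\nabla^2P_te_k|\lesssim|k|^2$ everywhere. If $x\notin\Delta_\rho$ and $0<\rho\le t\le1$, then, for bounded $f$,
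\[
|\nabla P_tf(x)|+|\nabla^2P_tf(x)|\lesssim\rho^{-6}\sup|f| .
\]
\end{lemma}

\noindent\emph{Proof.} Put $\kappa=h^\xi$. For a reference particle started at $y$, write
\[
\theta_p(y)=\E_\beta\,e^{ik_p\cdot X_t}=e^{ik_p\cdot y}\vartheta_p(y).
\]
The fields $\vartheta_p$ are jointly stationary in $y$ and bounded by $1$. Conditional independence gives $P_te_k=e_k\Psi$, where $\Psi(x)=\E\prod_p\vartheta_p(x_p)$.

The correlation $G(z,t)=\E\,\theta_p(y+z)\overline{\theta_p(y)}$ equals $\E_ze^{ik_p\cdot Z_t}$, where $Z$ has generator $(c^h+2\kappa\,\mathrm{Id}):\nabla^2$. It\^o's formula gives $|\partial_tG|\lesssim|k|^2$. At $z=0$ the backward equation reads $\partial_tG=2\kappa\tr\nabla^2G$. Therefore, with derivatives taken in mean square,
\[
\kappa\,\E|\nabla\theta_p|^2=-\kappa\tr\nabla^2G(0,t)\lesssim|k|^2 .
\]
The same bound follows for $\vartheta_p$. By Cauchy--Schwarz, $\sqrt\kappa\,|\nabla\Psi|\lesssim|k|$, and $\kappa|\nabla_p\nabla_q\Psi|\lesssim|k|^2$ for $p\ne q$. Since $\Psi$ is translation invariant,
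\[
\nabla_p\nabla_p\Psi=-\sum_{q\ne p}\nabla_p\nabla_q\Psi .
\]
This proves the first bound.

For the second, choose a smooth radial $\chi\ge0$ supported in $1\le|k|\le2$ with $\int\chi\Pi\,dk=\mathrm{Id}$. The function $B(z)=\int\cos(k\cdot z)\chi\Pi\,dk$ decays at infinity. For $\ell\le1$ we have $\Phi(|k|)\gtrsim\ell^{d+\xi}\chi(\ell k)$. Taking $\ell=\rho/K$, we get, as quadratic forms,
\[
A^0(x):=[C(x_p-x_q)]_{p,q}\gtrsim\ell^\xi\,[B((x_p-x_q)/\ell)]_{p,q}\gtrsim\rho^\xi,
\qquad x\notin\Delta_\rho .
\]
Since $A\ge2h^\xi$ and $A\ge A^0-O(h^\xi)$, also $A(x)\gtrsim\rho^\xi$.

The matrix $A$ is $\xi/2$-H\"older uniformly in $h$, because $\int|k|^{\xi/2}\Phi\,dk<\infty$. Now set $\ell=\rho^2/K$, substitute $x+\ell A(x)^{1/2}y$ for the space variable, and rescale time by $\ell^2$. On $|y|\le1$, the new diffusion matrix is within $O(K^{-\xi/2})$ of the identity in $C^{\xi/2}$. The interior Schauder estimate \cite{kry} bounds the first two $y$-derivatives at $0$ by a constant times $\sup|f|$. Returning to $x$ costs at most $O(\ell^{-2}\rho^{-\xi})=O(\rho^{-6})$. \hfill$\square$

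\medskip
\noindent\emph{Proof of Theorem~\ref{stab}.} We first treat one time step. Let $s<t$ and $\rho_0=h^{\xi/7}$, and apply It\^o's formula to $P_{t-v}e_k(Y_v)$ for $s\le v\le t$. The drift is $O(h^\xi|\nabla^2P_{t-v}e_k|)$. By Lemma~\ref{deriv} it is always $O(|k|^2)$, and it is $O(\rho_0)$ when $Y_v\notin\Delta_{\rho_0}$ and $t-v\ge\rho_0$. Hence
\[
|\E(e_k(Y_t)|\mathcal F_s)-P_{t-s}e_k(Y_s)|\lesssim(1+|k|^2)\,O_s,
\]
where $O_s=\rho_0+\E(\int_s^1\one\{Y_v\in\Delta_{\rho_0}\}dv\,|\mathcal F_s)$. By (\ref{occ}), $\E O_s$ is bounded by a positive power of $h$.

Given $f$ with $\|f\|\le1$, cut it off at distance $R\ge1$ from $Y_s$ and mollify it at scale $1/R$. Both conditional laws have bounded second moments about $Y_s$, so this changes the integrals by $O(1/R)$. The resulting function $f_R$ satisfies $\int(1+|k|^2)|\hat f_R|\lesssim R^{2Nd+2}$. Taking for $R$ a small negative power of $h$, we find $\gamma_1\in(0,1]$ with
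\begin{equation}\label{step}
\E\,|\E(f(Y_t)|\mathcal F_s)-P_{t-s}f(Y_s)|\lesssim h^{\gamma_1}\|f\| .
\end{equation}

We now pass to path space. Let $\|F\|\le1$, $\rho=h^{\gamma_1/7}$ and $\tau=\rho^{\gamma/2}\ge\rho$. Take $t_0=0$ and the times $t_j=t_1+(j-1)\tau$, $1\le j\le m$, that lie in $[0,1]$. Averaging over $t_1\in(0,\tau]$ and using (\ref{occ}), we can choose $t_1$ so that
\[
\sum_{j\ge1}\Prob(Y_{t_j}\in\Delta_{2\rho})\lesssim\rho^\gamma/\tau .
\]
Replace each path by its polygonal interpolation, constant after $t_m$. This costs $O(\tau^{1/3})$, since the brackets of $X$ and $Y$ have bounded derivatives. Thus $F$ becomes a Lipschitz function of the positions $y_1,\dots,y_m$ at these times.

Put $F_m=F$ and $F_j(y_1,\dots,y_j)=P_{t_{j+1}-t_j}[F_{j+1}(y_1,\dots,y_j,\cdot)](y_j)$, with $y_0=Y_0$. Then $F_0=\E F(X)$. Each $F_j$ is bounded by $1$ and is $1$-Lipschitz in all variables but the last. By Lemma~\ref{deriv}, its local Lipschitz constant in the last variable is $O(\rho^{-6})$ off $\Delta_\rho$.

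Let $\chi$ take values in $[0,1]$, vanish on $\Delta_\rho$, equal $1$ off $\Delta_{2\rho}$, and satisfy $\|\chi\|\lesssim1/\rho$. The proof of (\ref{step}) allows $f$ to depend on $\mathcal F_s$. Apply it on $[t_{j-1},t_j]$ to $\chi F_j$ and to $1-\chi$, noting that $|(1-\chi)F_j|\le1-\chi$. This gives
\[
|\E F_j(Y)-\E F_{j-1}(Y)|\lesssim\rho^{-6}h^{\gamma_1}+\Prob(Y_{t_j}\in\Delta_{2\rho}).
\]
The total error is $O(\tau^{1/3}+\rho^\gamma/\tau)=O(\tau^{1/3})$. \hfill$\square$

\section*{Equidistribution in the Cut-off}

We now prove (b)--(d) and (\ref{rates}) for $\zeta\ne2-\xi$. For $h=2^{-j}$, divide $(0,h)$ into $\lceil h^{-2\nu}\rceil$ equal intervals $J$, called cells. An interval $I$ as in Theorem~\ref{main} with $h/2<\sup I\le h$ is a union of cells, up to a set of length $o(|I|)$. It thus suffices to prove that $\mu_JF$ converges uniformly over cells, for each $F$ in a countable family of bounded Lipschitz functions. We use the following consequence of summing over $J$ and $j$:
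\begin{equation}\label{bc}
\E|D_J|\lesssim h^\gamma\ \text{ and }\ 2\nu<\gamma
\quad\Longrightarrow\quad\max_J|D_J|\to0\ \text{ a.s.}
\end{equation}

\medskip
\noindent\emph{The strongly compressible regime.} If $\zeta\ge2-\xi$, Lemma~\ref{pairs} shows that $\flow^\eps(x)$ is Cauchy in probability. Its limit $\flow(x)$ is a function of $u$, and $g=\delta_\flow$ by Lemma~\ref{ident}.

If $\zeta>2-\xi$, Lemma~\ref{pairs}(ii) also gives $\E|g^{\eps,\kappa}F-gF|^2\lesssim h^\gamma\|F\|^2$ for $0<\eps\le h$ and $\kappa\le h^\xi$. Averaging in $\eps$ with $\kappa=0$ gives the second bound in (\ref{rates}). Letting $\eps\to0$ gives the first, by Lemma~\ref{ident} and weak lower semicontinuity. Averaging over a cell and using (\ref{bc}) gives (b) for $n=1$. Since the limits are point masses, (b) follows for all $n$.

\medskip
\noindent\emph{An auxiliary system.} For the rest of this section $\zeta<2-\xi$. Draw $\eps$ uniformly from an interval $J\subset(0,h)$, independently of $u$. Let $\tau_p$ be the first time at which $\flow^\eps(x_p)$ is within $\sqrt h$ of some $\flow^\eps(x_q)$ with $q<p$. Let $Y^p$ equal $\flow^\eps(x_p)$ up to $\tau_p$ and move as a reference particle afterwards.

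\begin{lemma}\label{aux}
There is $\gamma>0$ such that, if $|J|\ge h^{1+\gamma}$,
\begin{equation}\label{key}
\E\,\bigl|\E(F(Y)|u)-g^{\otimes n}F\bigr|^2\lesssim h^\gamma\|F\|^2 .
\end{equation}
The same bound holds if $Y$ consists instead of $(\eps,h^\xi)$-particles with $0<\eps\le h$.
\end{lemma}

\noindent\emph{Proof.} Let $Y'$ be a copy of $Y$ in the same field, with independent cut-off $\eps'$ and independent Brownian motions. Let $X$ consist of $n$ further reference particles, and let $R_h$ be its law given $u$. We check (\ref{occ}) for $(Y,Y',X)$. Let $\gamma_0$ be the exponent in Lemma~\ref{pairs}(i). By the first bound there, only the times when a pair is within $Kh$ matter. There are three kinds of pairs.

If one member is currently diffusing, then $\tr a\gtrsim h^\xi$. If neither is and they belong to the same copy, their distance is at least $\sqrt h>Kh$. If neither is and they belong to different copies, Lemma~\ref{mismatch} gives $\tr a\gtrsim h^{\xi+2\gamma_0/3}$ unless $|\eps-\eps'|\le h^{1+\gamma_0/3}$. That event has probability $O(h^{\gamma_0/6})$ when $|J|\ge h^{1+\gamma_0/6}$. The second bound in Lemma~\ref{pairs}(i) now yields (\ref{occ}).

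By conditional independence,
\[
\E\,|\E(F(Y)|u)-R_hF|^2=\E F(Y)F(Y')-2\E F(Y)F(X)+\E(R_hF)^2 .
\]
By Theorem~\ref{stab} with $N=2n$, each of the first two expectations equals the third up to $O(h^\gamma\|F\|^2)$. This is (\ref{key}) with $R_h$ in place of $g^{\otimes n}$.

The same argument applies to any particles with $0<\eps\le h$ and $\kappa$ comparable to $h^\xi$, since then all pairs are of the first kind. In particular $\E|R_{h/2}F-R_hF|^2\lesssim h^\gamma\|F\|^2$. So $R_{2^{-i}h}F$ converges in $L^2$, and $R_hF$ is within $O(h^{\gamma/2}\|F\|)$ of the limit. For $n=1$ the limit is $gF$, by Lemma~\ref{ident}. Each factor of the product measure $R_{2^{-i}h}$ thus converges weakly in probability to $g(x_p)$. The limit for general $n$ is therefore $g^{\otimes n}F$. \hfill$\square$

\medskip
For $n=1$ the auxiliary system is $\flow^\eps$ itself, so (\ref{key}) contains the second bound in (\ref{rates}). The first follows from the last assertion of the lemma as $\eps\to0$.

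The lemma also shows that $\E[g(x)\otimes g(x')]$ is the limit law of two reference particles; this part of the proof allows $x=x'$. Under this law, the difference $Z$ is a martingale with bracket $2\int c(Z)dt$. By Lemma~\ref{pairs}(i) and lower semicontinuity,
\begin{equation}\label{notime}
\E\int_0^1\one\{Z_t=0\}\,dt=0 .
\end{equation}
Taking $x=x'$ shows that $g_\omega(x)$ almost surely has no atoms. For $x\ne x'$, the distance $|Z|$ is a diffusion with generator (\ref{radial}) until it hits $0$. If $\zeta\le0$, then $s(0+)=-\infty$ and it never does. If $0<\zeta<2-\xi$, the origin is a regular boundary, and it is hit before any given positive time with positive probability. These facts agree with \cite{eve,lr1}.

\medskip
\noindent\emph{The weakly compressible regime.} By (\ref{key}) and (\ref{bc}), for small $\nu$ the law of $Y$ given $u$ converges almost surely to $g^{\otimes n}_\omega$, uniformly over cells. The system $Y$ differs from $(\flow^\eps(x_p))_p$ only if it visits $\Delta_{\sqrt h}$. For every $\rho>0$, the upper limit of the conditional probability of this event is at most $g_\omega^{\otimes n}\{y\text{ visits }\Delta_\rho\}$, since that set of paths is closed. This tends to $0$ with $\rho$, because the paths do not meet. Part (c) follows.

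\medskip
\noindent\emph{The intermediate regime.} The map $\Gamma$ is discontinuous, so we approximate it and use the rate in (\ref{key}). Let $\delta=h^b$, with $b\in(0,\frac12)$ to be chosen, and $\delta_p=\delta^{3^{-p}}$. Call the multiples of $\delta$ in $[0,1]$ grid times.

For $U\in[1,2]$ and $y\in\cW^n$, define $\Gamma_Uy$ recursively. Let $\sigma_p$ be the first grid time at which $y^p$ is within $U\delta_p$ of some $(\Gamma_Uy)^q$ with $q<p$, and $\sigma_p=\infty$ if there is none. The least such $q$ is the \emph{leader} of $p$. The path $(\Gamma_Uy)^p$ equals $y^p$ up to $\sigma_p$, and afterwards has the increments of $(\Gamma_Uy)^q$. For $\|F\|\le1$ put
\[
F_\delta(y)=\int_1^2F(\Gamma_Uy)\,dU .
\]

\emph{Step 1: $\|F_\delta\|\lesssim\delta^{-n-1}$.} The list of times $\sigma_p$ and leaders takes $O(\delta^{1-n})$ values. For a fixed list, $\Gamma_U$ is linear with norm $O(1)$. For fixed $y$, at most $O(\delta^{-n})$ distances can therefore ever be compared with a threshold $U\delta_p$. The lists of $y$ and $y'$ agree unless one of these distances is within $O(\sup|y-y'|)$ of its threshold. The set of such $U$ has measure $O(\delta^{-n-1}\sup|y-y'|)$.

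\emph{Step 2: $F_\delta(y)\to F(\Gamma y)$ as $\delta\to0$, for every $\frac13$-H\"older $y$.} Fix $U$. Let $\bar\sigma_p\le\infty$ be the merging time of path $p$ under $\Gamma$. Note that two paths of $\Gamma y$ coincide from the moment they meet. Assume inductively that $\sigma_q\to\bar\sigma_q$ and $(\Gamma_Uy)^q\to(\Gamma y)^q$ uniformly, for $q<p$. Then $\liminf\sigma_p\ge\bar\sigma_p$, which settles the case $\bar\sigma_p=\infty$.

If $\bar\sigma_p\le1$, let $q$ be the least index met at that time. Then $\bar\sigma_q>\bar\sigma_p$, so eventually $(\Gamma_Uy)^q=y^q$ on $[0,\bar\sigma_p]$. At the last grid time before $\bar\sigma_p$ we have $|y^p-y^q|=O(\delta^{1/3})\le\delta_p$. Hence $\sigma_p\to\bar\sigma_p$. Any index $q'$ that is the leader for arbitrarily small $\delta$ satisfies $(\Gamma y)^{q'}=(\Gamma y)^p$ at time $\bar\sigma_p$, and so afterwards. Thus $(\Gamma_Uy)^p\to(\Gamma y)^p$ uniformly.

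\emph{Step 3: comparison with the smoothed flow.} Consider the event on which the following two conditions hold.
\begin{itemize}
\item No path $\flow^\eps(x_p)$ moves by more than $\delta^{1/3}$ within a time $\delta$.
\item For $q<p$, once $|\flow^\eps(x_p)-\flow^\eps(x_q)|\le3\delta_p$, it stays below $\delta_p^{1/2}$.
\end{itemize}
By Brownian estimates and Lemma~\ref{stick}, its complement has probability $O(\delta^\gamma)$. We claim that on this event, for all $U$ and $p$,
\begin{equation}\label{track}
\sup_t|\flow_t^\eps(x_p)-(\Gamma_UY)_t^p|\le\delta_{p+1}/2 .
\end{equation}
For $p=1$ the difference is zero. Assume (\ref{track}) for indices below $p$. If $\tau_p\le1$, then at the last grid time before $\tau_p$, the particle $Y^p$ is within $\sqrt h+2\delta^{1/3}+\delta_p/2\le\delta_p$ of some $(\Gamma_UY)^q$ with $q<p$. So $\sigma_p\le\tau_p$ in that case. In all cases the difference in (\ref{track}) vanishes up to $\min(\sigma_p,1)$. At time $\sigma_p$, with leader $q$, we have $|\flow^\eps(x_p)-\flow^\eps(x_q)|\le3\delta_p$. Afterwards the difference is at most $\delta_p^{1/2}+\delta_p/2+2\delta_p\le\delta_{p+1}/2$. This proves the claim.

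\smallskip
Steps 1 and 3 and Lemma~\ref{aux} give
\[
\E|\mu_JF-g^{\otimes n}F_\delta|\lesssim\delta^\gamma+h^\gamma\delta^{-n-1},
\]
with $\gamma$ independent of $b$. Choose $b=\gamma/(n+2)$, and then $\nu$ small. By (\ref{bc}), $\max_J|\mu_JF-g^{\otimes n}F_\delta|\to0$ almost surely. Since $\E g$ is a Wiener measure, $g_\omega$ is almost surely carried by $\frac13$-H\"older paths. Step 2 and dominated convergence give $g_\omega^{\otimes n}F_\delta\to g_\omega^{\otimes n}(F\circ\Gamma)$. This proves (d).

\section*{The Threshold of Strong Compressibility}

It remains to prove (b) when $\zeta=2-\xi$, with $I=(0,h)$ and $n=1$. Note that $\xi\ge1$ here. The bound $1/L$ of Lemma~\ref{pairs}(iii) is not summable over dyadic scales. We show that the term of order $1/L$ does not depend on the regularization, so that it cancels when nearby scales are compared. In this section time runs over $[0,\infty)$. Fix $\lambda$ larger than the constant $K$ of Lemma~\ref{pairs}(iii), and put
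\[
f(z)=1-e^{-|z|^2}\le|z|^\zeta,\qquad
\mathcal A\,\phi=\E\int_0^\infty e^{-\lambda t}\phi(Z_t)\,dt .
\]
For $Z_0=0$, that lemma gives $\mathcal Af\le\mathcal A\,r^\zeta\lesssim1/L$.

\begin{lemma}\label{crit}
There is a constant $B$ with the following property. If $Z$ is the difference of two members of an $h$-system, with $Z_0=0$ and $\tr a\gtrsim L^{-1/3}h^\xi$, then $\mathcal Af=B/L+O(L^{-7/6})$.
\end{lemma}

\noindent\emph{Proof.} Use (\ref{drift}) with $\alpha=\zeta$ and $\ell^\xi=L^{1/2}h^\xi$. For $r\le\ell$ the drift is $\gtrsim L^{-5/6}$. For $r>\ell$, since $\xi\ge1$, it is at least
\[
K^{-1}(\ell/r)^2-KL^{-1/2}(\ell/r)-Kr^\zeta\ge-K'(1/L+r^\zeta).
\]
As $\mathcal AV_\ell\lesssim1/L$, It\^o's formula gives $\mathcal A\one\{r\le\ell\}\lesssim L^{-1/6}$. For $r>\ell$ we have $(h/r)^{\xi/2}\le L^{-1/4}$. Hence
\begin{equation}\label{near}
\mathcal A\min\{1,(h/r)^{\xi/2}\}\lesssim L^{-1/6}.
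\end{equation}

Let $R$ be the diffusion with generator (\ref{radial}). Here $c_Ls'=Dr(1+O(r^\zeta))$, so the origin is accessible. Let $T$ be its hitting time, and put
\[
v(r)=\E_re^{-\lambda T},\qquad w_0(r)=\E_r\int_0^Te^{-\lambda t}f(R_t)\,dt .
\]
These are bounded solutions of $(\lambda-M)v=0$ and $(\lambda-M)w_0=f$, with $v(0+)=1$ and $w_0(0+)=0$. Integrating (\ref{radial}) shows that $v'/s'$ and $w_0'/s'$ are $O(\log(1/r))$ near $0$. So $v-1$ and $w_0$ are $O(r^{\zeta/2})$. Integrating again with this information gives
\[
v'/s'=(\lambda/D)\log r+O(1),\qquad w_0'/s'=B_0+O(r^{\zeta/2})
\]
for some constant $B_0$.

Choose $b$ so that $w=w_0+bv$ satisfies $w'(h)=0$. With $B=DB_0/\lambda$, both $b$ and $w(h)$ equal $B/L+O(L^{-2})$. On $[h,1]$ we have $|w|\lesssim1/L+r^{\zeta/2}$. Integrating the equation from $h$ gives $|w'/s'|\lesssim L^{-1}\log(r/h)+r^{\zeta/2}$. As a function on $\R^d$, therefore,
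\[
|\nabla^2w|\lesssim r^{-\xi}\bigl(L^{-1}\log(er/h)+r^{\zeta/2}\bigr),\qquad h\le r\le1 .
\]
For $r\ge1$ the equation is uniformly elliptic, and $w$ has bounded first and second derivatives.

Let $\tilde w=w(h)+\chi(r/h)(w-w(h))$, where $\chi$ is smooth, vanishes on $[0,1]$ and equals $1$ on $[2,\infty)$. Since $w'(h)=0$, the Hessian bound persists for $\tilde w$. For $r\ge2h$ use the equation for $w$ and $a-c=O(h^\xi)$. For $r<2h$ bound each term separately. In both cases,
\[
|\lambda\tilde w-a:\nabla^2\tilde w-f|\lesssim L^{-1}\min\{1,(h/r)^{\xi/2}\}+h^{\zeta/2}.
\]
It\^o's formula and (\ref{near}) give $\mathcal Af=\tilde w(0)+O(L^{-7/6})$, and $\tilde w(0)=w(h)$. \hfill$\square$

\medskip
For $h'\le h$, let $\Xi(h,h')$ be $\mathcal Af$ for $Z=\flow^\eps-\flow^{\eps'}$, averaged over independent uniform $\eps\in(0,h)$ and $\eps'\in(0,h')$. By Lemma~\ref{mismatch}, Lemma~\ref{crit} applies unless $|\eps-\eps'|\le hL^{-1/6}$. That event has probability at most $2L^{-1/6}$, and on it $\mathcal Af\lesssim1/L$. Hence
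\[
\Xi(h,h')=B/L+O(L^{-7/6}).
\]

The Gaussian kernel is positive definite, so there is a map $\iota$ from paths to a Hilbert space with $\langle\iota y,\iota y'\rangle=\int_0^\infty e^{-\lambda t-|y_t-y_t'|^2}dt$. Put $m_h=h^{-1}\int_0^h\iota\flow^\eps\,d\eps$ and $L'=\log(1/h')$. Then
\begin{align}
\E|m_h-m_{h'}|^2&=2\Xi(h,h')-\Xi(h,h)-\Xi(h',h')\nonumber\\
&=B(1/L-1/L')+O(L^{-7/6}).\label{cancel}
\end{align}
For $h=2^{-j}$ define
\[
N_j=\frac1h\int_0^h\!\!\int_0^\infty e^{-\lambda t}f(\flow^\eps_t-\flow_t)\,dt\,d\eps
=\frac1\lambda-\langle m_h,\iota\flow\rangle .
\]
Lemma~\ref{pairs}(iii) gives $\E N_j\lesssim1/j$. By Borel--Cantelli, almost surely $N_j\le j^{-1/20}$ for all large perfect squares $j$.

For general $j$, let $j'$ be the least square with $j'\ge j$, so that $j'-j\lesssim\sqrt j$. By (\ref{cancel}), $\E|N_j-N_{j'}|^2\lesssim j^{-7/6}$. Thus $\Prob(|N_j-N_{j'}|>j^{-1/20})\lesssim j^{-16/15}$, which is summable. It follows that almost surely $N_j\le2j^{-1/20}$ for all large $j$.

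Finally, fix $\rho>0$. The $\frac13$-H\"older norm of $\flow^\eps-\flow$ on $[0,1]$ has moments of all orders, uniformly in $\eps$. So the fraction of $\eps\in(0,2^{-j})$ for which it exceeds $j^{1/100}$ has summable expectation, and tends to $0$ almost surely. For any other $\eps$, the inequality $\sup_{[0,1]}|\flow^\eps-\flow|\ge\rho$ forces the time integral in $N_j$ to be at least $j^{-3/100}/K_\rho$. The fraction of such $\eps$ is at most $K_\rho j^{3/100}N_j$, which tends to $0$. Passing from dyadic to arbitrary $h$ at most doubles these fractions. Hence $\mu^\omega_{(0,h)}\to\delta_\flow$ almost surely, and Theorem~\ref{main} is proved.

\section*{Trajectories and the Passive Scalar}

We turn to Q3. Below the threshold, smoothing selects no trajectory, even if most values of $\eps$ are discarded after the field has been seen.

\begin{corollary}\label{nosel}
Let $\cP<d/\xi^2$ and fix $x$. For almost every $\omega$, every path in the support of $g_\omega(x)$ is a limit point of $\flow^{\omega,\eps}(x)$ as $\eps\to0$. There is no set of $\eps$ with positive upper density at $0$ along which $\flow^{\omega,\eps}(x)$ converges.
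\end{corollary}

Both claims follow from $\mu^\omega_{(0,h)}\to g_\omega(x)$. An open set of positive $g_\omega(x)$-measure has positive $\mu^\omega_{(0,h)}$-measure for all small $h$. Convergence along a set of positive upper density would produce an atom of $g_\omega(x)$.

The scalar is carried by the backward trajectories issued from the time of observation. The reversed field has the law of $u$, so Theorem~\ref{main} applies to them, and we keep the same notation. With data $\theta_0$ given a time $t\le1$ earlier, the diffusive and smoothed transport equations have the solutions
\[
\theta^\kappa(x)=\int\theta_0(y_t)\,g_\omega^\kappa(x,dy),\qquad
\theta^\eps(x)=\theta_0(\flow_t^{\omega,\eps}(x)).
\]
Let $S_t\theta_0(x)=\int\theta_0(y_t)\,g_\omega(x,dy)$.

\begin{corollary}\label{scalar}
For almost every $\omega$, the following hold simultaneously for all $t\le1$ and all bounded continuous $\theta_0$. For almost every $x$,
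\begin{gather*}
\lim_{\kappa\to0}\theta^\kappa=\lim_{h\to0}\frac1h\int_0^h\theta^\eps\,d\eps=S_t\theta_0,\\
\lim_{h\to0}\frac1h\int_0^h(\theta^\eps-S_t\theta_0)^2\,d\eps=S_t(\theta_0^2)-(S_t\theta_0)^2 .
\end{gather*}
For every $\eta\in L^1$, the distribution of $\int\eta\,\theta^\eps dx$, with $\eps$ uniform in $(0,h)$, converges as $h\to0$. In the strongly and weakly compressible regimes the limit is a point mass.

In the intermediate regime, fix a positive $\eta\in L^1$. For almost every $t$, with positive probability there is a $\theta_0$ for which the limit is not a point mass.
\end{corollary}

\noindent\emph{Proof.} Translating $\omega$ gives versions of $g_\omega^\kappa(x)$ that are measurable in $x$. By Fubini's theorem, for almost every $\omega$, Theorem~\ref{main} holds with $I=(0,h)$ for all $n$ and almost all $(x_1,\dots,x_n)$. The case $n=1$ gives the displayed limits. General $n$ gives convergence of all moments of the bounded variable $\int\eta\,\theta^\eps dx$.

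The limiting variance is $\pi_t(\theta_0\otimes\theta_0)$. Here $\pi_t$ is the time-$t$ marginal of $\lim_h\mu^\omega_{(0,h)}-g_\omega^{\otimes2}$, integrated against $\eta(x_1)\eta(x_2)$. It vanishes in cases (b) and (c). In case (d), if the variance vanishes for all $\theta_0$, polarization shows that the symmetric part of $\pi_t$ is zero. Then $\pi_t$ gives no mass to the diagonal. But for almost every $t$, the contribution of $g_\omega^{\otimes2}$ to that mass is zero by (\ref{notime}). The contribution of $\Gamma_*g_\omega^{\otimes2}$ has positive expectation, because the paths can meet before time $t$. \hfill$\square$

\medskip
The quantity $S_t(\theta_0^2)-(S_t\theta_0)^2$ is the Lagrangian variance that measures anomalous dissipation \cite{bgk,de}. By Corollary~\ref{scalar}, it can be read off in a single realization from the dependence on the cut-off of solutions that have no diffusion at all. In the intermediate regime, and only there, this dependence survives spatial averaging.

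\begin{thebibliography}{99}
\bibitem{bgk} D. Bernard, K. Gaw\c edzki, A. Kupiainen, Slow modes in passive advection, \emph{J. Stat. Phys.} \textbf{90} (1998), 519--569.
\bibitem{kra} R. H. Kraichnan, Small-scale structure of a scalar field convected by turbulence, \emph{Phys. Fluids} \textbf{11} (1968), 945--953.
\bibitem{eve} W. E, E. Vanden Eijnden, Generalized flows, intrinsic stochasticity, and turbulent transport, \emph{Proc. Natl. Acad. Sci. USA} \textbf{97} (2000), 8200--8205; arXiv:nlin/0003028.
\bibitem{eve2} W. E, E. Vanden-Eijnden, Turbulent Prandtl number effect on passive scalar advection, \emph{Physica D} \textbf{152--153} (2001), 636--645.
\bibitem{ccs} M. Colombo, G. Crippa, M. Sorella, Anomalous dissipation and lack of selection in the Obukhov--Corrsin theory of scalar turbulence, \emph{Ann. PDE} \textbf{9} (2023).
\bibitem{av} S. Armstrong, V. Vicol, Anomalous diffusion by fractal homogenization, \emph{Ann. PDE} \textbf{11} (2025).
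\bibitem{ggs} L. Galeati, F. Giovagnini, M. Sorella, Non-selection of Lagrangian trajectories in the zero-noise limit for a class of stochastic regularizations, arXiv:2606.07096.
\bibitem{dmr} T. D. Drivas, A. A. Mailybaev, A. Raibekas, Statistical determinism in non-Lipschitz dynamical systems, arXiv:2004.03075.
\bibitem{rsv} W. Ruffenach, E. Simonnet, N. Valade, Spontaneous stochasticity and the Armstrong--Vicol passive scalar, preprint (2025).
\bibitem{weak} What survives a weak limit? Spin glasses, turbulent transport and large-$N$ holography, arXiv:2612.41795, Section 7.
\bibitem{kun} H. Kunita, \emph{Stochastic Flows and Stochastic Differential Equations}, Cambridge Univ. Press, 1990.
\bibitem{gv} K. Gaw\c edzki, M. Vergassola, Phase transition in the passive scalar advection, \emph{Physica D} \textbf{138} (2000), 63--90.
\bibitem{lr1} Y. Le Jan, O. Raimond, Integration of Brownian vector fields, \emph{Ann. Probab.} \textbf{30} (2002), 826--873.
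\bibitem{lr2} Y. Le Jan, O. Raimond, Flows, coalescence and noise, \emph{Ann. Probab.} \textbf{32} (2004), 1247--1315.
\bibitem{gh} K. Gaw\c edzki, P. Horvai, Sticky behavior of fluid particles in the compressible Kraichnan model, \emph{J. Stat. Phys.} \textbf{116} (2004), 1247--1300.
\bibitem{row} K. Rowan, On anomalous diffusion in the Kraichnan model and correlated-in-time variants, \emph{Arch. Ration. Mech. Anal.} \textbf{248} (2024).
\bibitem{dgp} T. D. Drivas, L. Galeati, U. Pappalettera, Anomalous dissipation and regularization in isotropic Gaussian turbulence, arXiv:2509.10211.
\bibitem{lro} S. V. Lototsky, B. L. Rozovskii, Passive scalar equation in a turbulent incompressible Gaussian velocity field, \emph{Russian Math. Surveys} \textbf{59} (2004), 297--312.
\bibitem{ste} E. M. Stein, \emph{Topics in Harmonic Analysis Related to the Littlewood--Paley Theory}, Princeton Univ. Press, 1970.
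\bibitem{yw} T. Yamada, S. Watanabe, On the uniqueness of solutions of stochastic differential equations, \emph{J. Math. Kyoto Univ.} \textbf{11} (1971), 155--167.
\bibitem{kry} N. V. Krylov, \emph{Lectures on Elliptic and Parabolic Equations in H\"older Spaces}, Amer. Math. Soc., 1996.
\bibitem{de} T. D. Drivas, G. L. Eyink, A Lagrangian fluctuation--dissipation relation for scalar turbulence. Part I, \emph{J. Fluid Mech.} \textbf{829} (2017), 153--189.
\end{thebibliography}
\end{document}
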